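\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\fk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\G}{\mathbb G_a}
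\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{Jacobson--Morozov Lemma for Arbitrary Algebraic Supergroups\\ and Arbitrary Odd Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entova-Aizenbud and Serganova proved that a neat odd element in the Lie superalgebra of a quasi-reductive supergroup $G$ comes from a homomorphism $OSp(1|2)\to G$. We prove this for every affine algebraic supergroup in characteristic zero.

More generally, an odd element $x$ is the sum of a root vector of $\osp(1|2)$ and a balanced element centralizing this $\osp(1|2)$ if and only if the classical Jacobson--Morozov lemma holds for the nilpotent part of $[x,x]$. We single out one such decomposition up to conjugacy, and use it to parametrize odd orbits. We also prove the conjecture of Entova-Aizenbud and Serganova that a module over a quasi-reductive supergroup is projective if its support consists of neat elements.
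\end{abstract}

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\fk$ of characteristic zero.

By the Jacobson--Morozov lemma, a homomorphism from the additive group $\G$ to a reductive group extends to $SL_2$. Some hypothesis on the target is needed, as the identity map of $\G$ shows.

For an algebraic supergroup $G$ with Lie superalgebra $\g$, the role of $\slt=\langle E,H,F\rangle$ passes to $\fs=\osp(1|2)$, with its odd root vector $X$ satisfying $X^2=E$. Here $x^2$ stands for $\frac12[x,x]$. The Jordan blocks of $X$ in a finite-dimensional $\fs$-module have odd sizes, which puts a restriction on the possible images of $X$ in $\g$.

\begin{definition*}[\cite{ES1,ES2}]
An element $x\in\g_\od$ is {\it neat} on $M\in\Rep(G)$ if it acts nilpotently and all its Jordan blocks have odd size. It is {\it balanced} on $M$ if each of its Jordan blocks with eigenvalue $0$ has size $1$ or even size. It is called neat, or balanced, if it is so on every $M\in\Rep(G)$.
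\end{definition*}

The main theorem of Entova-Aizenbud and Serganova \cite{ES1} says that this is the only restriction when $G$ is quasi-reductive, that is, when $G_\ev$ is reductive. The same hypothesis is made in their recent paper \cite{ES2}. Our first result is that, unlike in the classical lemma, no hypothesis on $G$ is needed.

\begin{introtheorem}\label{thm:JM}
Let $G$ be any affine algebraic supergroup and let $x\in\g_\od$. The following are equivalent.
\begin{enumerate}
\item[(a)] $x$ is neat.
\item[(b)] There is a homomorphism $OSp(1|2)\to G$ whose differential sends $X$ to $x$.
\item[(c)] $x\in(\ad x)^3(\g)$.
\item[(d)] $x$ is neat on some faithful representation, and $x^2=\rho(E)$ for some homomorphism $\rho:\slt\to\g_\ev$.
\end{enumerate}
The homomorphism in (b) is unique up to conjugation by the centralizer of $x$ in $G_\ev$. It is injective if $x\ne0$.
\end{introtheorem}

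\subsection{}
Next we drop the neatness of $x$ as well. Let $x^2=\sigma+e$ be the Jordan decomposition, with $\sigma$ semisimple and $e$ nilpotent. If $e=0$, then $x$ is called {\it homological}.

\begin{definition*}
We call $x$ {\it admissible} if $e=\rho(E)$ for some homomorphism $\rho:\slt\to\g_\ev$. A {\it decomposition} of $x$ is a homomorphism $\varphi:\fs\to\g$ such that $x-\varphi(X)$ is balanced and commutes with $\varphi(\fs)$. Both $\rho$ and $\varphi$ may be zero.

Fix a faithful representation $V$. A decomposition of $x$ is {\it minimal} if it minimizes the non-negative integer $\tr_V\varphi(H)^2$ (the ordinary trace) among all decompositions of $x$.
\end{definition*}

\begin{introtheorem}\label{thm:dec}
Let $G$ be any affine algebraic supergroup. An element $x\in\g_\od$ has a decomposition if and only if it is admissible. In that case its minimal decompositions do not depend on $V$, and they form a single orbit of the centralizer of $x$ in $G_\ev$.
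\end{introtheorem}

If $G$ is quasi-reductive, every odd element is admissible. In this case the existence of commuting neat and balanced summands is \cite[Theorem 1]{ES2}. It is deduced there from a classification of distinguished odd elements in simple and Takiff superalgebras, and it is noted that the summands need not be unique. Our proof uses no classification. The uniqueness statement goes beyond that theorem already for quasi-reductive $G$, and it leads to a description of orbits.

For admissible $x$, choose $\rho$ commuting with $\sigma$ and let $d$ be the component of $x$ of weight zero for $\rho(H)$. This is a homological element, called an {\it attractor} of $x$ in \cite{ES2}. Let $\g^d$ be its centralizer and $DS_d$ its Duflo--Serganova functor.

\begin{introtheorem}\label{thm:orb}
Let $G$ be any affine algebraic supergroup. The assignment $x\mapsto(d,\rho)$ gives a bijection between $G_\ev$-orbits of admissible odd elements and $G_\ev$-orbits of pairs $(d,\rho)$, where $d$ is homological, $\rho:\slt\to\g^d_\ev$ is a homomorphism, and the induced homomorphism $\slt\to DS_d(\g)$ extends to $\osp(1|2)$.
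\end{introtheorem}

For quasi-reductive $G$, the map $x\mapsto d$ on orbits has finite fibers by \cite[Theorem 3]{ES2}. Theorem \ref{thm:orb} determines these fibers.

\subsection{}
The {\it support} $\supp(M)$ of $M\in\Rep(G)$ is the set of $x\in\g_\od$ which have a nilpotent Jordan block of odd size in $M$. In \cite{ES1} it is shown that the support of a non-zero projective module is the set $\g_{neat}$ of neat elements. The converse is \cite[Conjecture 1]{ES1}, and we prove it.

\begin{introtheorem}\label{thm:proj}
Let $G$ be quasi-reductive and $M\in\Rep(G)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is projective.
\item[(b)] $\supp(M)\subset\g_{neat}$.
\item[(c)] $DS_d(M)=0$ for every non-zero homological $d\in\g_\od$.
\end{enumerate}
\end{introtheorem}

Criteria of this kind are known for particular classes of supergroups, including those of Kac--Moody type; see \cite{DS}, \cite[Section 10]{GHSS} and \cite{SV}. A general projectivity criterion modelled on Chouinard's theorem, due to Pevtsova, Serganova and Sherman, is announced in \cite{SSV}. We have not seen that work, and it may overlap with Theorem \ref{thm:proj}.

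\subsection{}
The proof in \cite{ES1} relies on projective modules, which are available only for quasi-reductive $G$. We use instead a comparison of the Jordan blocks of $x$ in $M$ and in $M/\fk v$, for an invariant vector $v$. For neat or balanced $x$, it shows that the Deligne filtration of $e$ defines a faithful functor, and this forces $x$ to be admissible. The last step is an instance of the principle that faithful monoidal functors between tensor categories are exact \cite{CEOP}. We prove what we need with Schur functors, in the spirit of \cite[Section 6]{ES1}.

For Theorems \ref{thm:dec} and \ref{thm:orb} we start from the weight expansion $x=d+x_1+x_2+\cdots$ of \cite{ES2}. The term $x_1$ defines a homomorphism $\fs\to DS_d(\g)$. We lift it to $\g^d$ and then correct $x$ one weight at a time.

Theorem \ref{thm:proj} is proved in Section \ref{sec:supp}, independently of the other three, by localizing relative cohomology at semisimple classes of $\g_\ev$.

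\section{Notation}

\subsection{Supergroups}
Supergroups are affine and of finite type. Representations and Lie superalgebras are finite-dimensional. We identify $G$ with its Harish-Chandra pair $(G_\ev,\g)$, see \cite{Mas}. A superscript denotes invariants, so $M^\sigma$ is the kernel of $\sigma$ in $M$.

For odd $x$ we have $[x^2,x]=0$, so $\sigma$ and $e$ commute with $x$. The generalized kernel of $x$ in $M$ is $M^\sigma$. By the {\it blocks} of $x$ in $M$ we mean its Jordan blocks in $M^\sigma$.

\subsection{Triples and Levi factors}
Let $W$ be an $\slt$-module on which $E$ acts by $e$. We write $W(n)$ for the space of vectors of $H$-weight $n$, and $W^e(n)=W(n)\cap\Ker e$. The functor $W\mapsto W^e(n)$ is exact, and
\begin{equation}\label{eq:ker}
\Ker e\cap e^jW=\bigoplus_{n\ge j}W^e(n)\qquad(j\ge0).
\end{equation}
An element $c\in\g_\ev$ which is a sum of vectors of positive weight for some $\rho:\slt\to\g_\ev$ is nilpotent, so $\exp(c)\in G_\ev$ is defined.

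The following classical facts hold in any Lie algebra $\fh$; see \cite[VIII, \S11 and I, \S6.8]{Bou}.
\begin{itemize}
\item[(M)] (Morozov) If $[h,e]=2e$ and $h\in[e,\fh]$, there is a unique homomorphism $\slt\to\fh$ with $E\mapsto e$, $H\mapsto h$. Hence $e$ has the form $\rho(E)$ if and only if $e\in(\ad e)^2\fh$.
\item[(K)] (Kostant) Two homomorphisms $\slt\to\fh$ sending $E$ to $e$ are conjugate by $\exp(\ad c)$ for some $c\in\bigoplus_{n>0}\fh^e(n)$.
\item[(L)] (Levi, Malcev) Every semisimple subalgebra lies in a Levi factor, that is, a subalgebra complementary to $\operatorname{rad}\fh$. Two Levi factors are conjugate by $\exp(\ad c)$ with $c\in[\fh,\operatorname{rad}\fh]$, and such $c$ is nilpotent in every representation. A Levi factor meets an ideal in a Levi factor of that ideal.
\end{itemize}

\begin{lemma}\label{lem:commute}
Suppose that $e\in\g_\ev$ has the form $\rho(E)$ and commutes with a subalgebra $\mathfrak t\subset\g$ acting semisimply on $\g$. Then $\rho$ can be chosen to commute with $\mathfrak t$.
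\end{lemma}
\begin{proof}
The equivariant projection $\g\to\g^{\mathfrak t}$ commutes with $\ad e$. Apply it to an equality $e=(\ad e)^2w$ and use (M).
\end{proof}

\subsection{The Duflo--Serganova functor}
Let $d$ be homological and $\sigma=d^2$. Then $DS_d(M)$ is the cohomology of $d$ on $M^\sigma$. This functor is symmetric monoidal \cite{DS,GHSS}, and $DS_d(M)\neq0$ exactly when $d\in\supp(M)$. The space
$$\kk_d=[d,\g^\sigma]$$
is an ideal of $\g^d$, and the quotient $\g_d=\g^d/\kk_d=DS_d(\g)$ acts on $DS_d(M)$.

\subsection{Representations of \texorpdfstring{$OSp(1|2)$}{OSp(1|2)}}
We take $OSp(1|2)$ to be connected, with even part $SL_2$, and we have $[H,X]=X$. Since $SL_2$ is semisimple and simply connected, homomorphisms $OSp(1|2)\to G$ are the same as homomorphisms $\fs\to\g$. A non-trivial one is injective, because $\fs$ is simple and $-1\in SL_2$ acts non-trivially on $\fs_\od$.

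All $\fs$-modules are semisimple. A simple one has a basis $v_{-k},\dots,v_k$ with $Hv_i=iv_i$, $Xv_i=v_{i+1}$ and $Xv_k=0$. Hence, in any $\fs$-module $W$,
\begin{equation}\label{eq:osp}
W(1)=XW(0),\qquad W(n)\cap\Ker X=X\,W^E(n-1)\quad(n>0).
\end{equation}

\begin{lemma}\label{lem:osp}
Let $\fa$ be a Lie superalgebra and $\rho:\slt\to\fa_\ev$ a homomorphism. If $y\in\fa_\od(1)$ and $y^2=\rho(E)$, then $\rho$ extends uniquely to a homomorphism $\fs\to\fa$ sending $X$ to $y$.
\end{lemma}
\begin{proof}
We have $[\rho(E),y]=0$, so $X\mapsto y$ defines an $\slt$-map $\fs_\od\to\fa_\od$. The two resulting $\slt$-maps from the simple module $S^2(\fs_\od)$ to $\fa_\ev$ agree on $X\cdot X$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:solv}
Let $\fr$ be a solvable ideal of $\fa$, let $\psi:\fs\to\fa/\fr$ be a homomorphism, and let $\rho:\slt\to\fa_\ev$ be a homomorphism lifting $\psi|_{\slt}$. Then $\psi$ lifts to a homomorphism $\fs\to\fa$ extending $\rho$.
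\end{lemma}
\begin{proof}
By induction along the derived series we may assume that $\fr$ is abelian, and hence an $\fs$-module. Put $e=\rho(E)$ and lift $\psi(X)$ to $y\in\fa_\od^e(1)$. Then $y^2-e$ lies in $\fr(2)$ and commutes with $y$. By \eqref{eq:osp} it equals $[y,w]$ with $w\in\fr_\od(1)$. So $(y-w)^2=e$, and Lemma \ref{lem:osp} applies.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\fa\subset\g$ and $A\subset G_\ev$ be the centralizers of a set of homogeneous elements of $\g$. Two homomorphisms $\varphi,\tilde\varphi:\fs\to\fa$ with $\varphi(H)=\tilde\varphi(H)$ are conjugate under $A$.
\end{lemma}
\begin{proof}
The centralizer of $\varphi(H)$ in $A$ has Lie algebra $\fa_\ev(0)$ and acts on the vector space $\fa_\od(1)$. By \eqref{eq:osp} the orbits of $\varphi(X)$ and $\tilde\varphi(X)$ are open, so they coincide. A homomorphism is determined by the images of $X$ and $H$, by (M) and Lemma \ref{lem:osp}.
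\end{proof}

\section{Admissible elements}

In Sections 3--5, $G$ is an arbitrary algebraic supergroup.

\subsection{Deligne filtration and invariant vectors}

\begin{proposition}\label{prop:inv}
Let $e\in\g_\ev$ be nilpotent. If $M^G\cap eM=0$ for all $M\in\Rep(G)$, then $e\in(\ad e)^2\g_\ev$.
\end{proposition}
\begin{proof}
For $M\in\Rep(G)$, extend the operator $e|_M$ to a parity-preserving action of $\slt$, and put $\mathcal F^jM=\bigoplus_{n\ge j}M(n)$. This is the Deligne filtration of $e$, see \cite[1.6]{Del80}. It depends only on $e$, is preserved by maps commuting with $e$, and is compatible with tensor products and duals. So the associated graded $\Gr$ is a symmetric monoidal functor from $\Rep(G)$ to vector superspaces.

This functor is faithful. Indeed, a non-zero morphism $\alpha:M\to N$ is an invariant vector of $\Hom_\fk(M,N)$. By the hypothesis and \eqref{eq:ker} it does not lie in $\mathcal F^1\Hom_\fk(M,N)$, which means that $\Gr(\alpha)\ne0$.

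Let $V$ be faithful and let $i:\g\to\gl(V)$ be the inclusion. Let $(m|n)$ be the dimension of $\g$, and let $\lambda$ be the partition with $m$ rows of length $n+1$ followed by one row of length $n$. The Schur functor $S^\lambda$ is non-zero on $\fk^{a|b}$ if and only if $\lambda_{a+1}\le b$, by \cite[1.9]{Del02}. Thus it is non-zero on $\fk^{m|n}$ and zero on every proper quotient of $\fk^{m|n}$.

It follows that $S^\lambda(i)\neq0$, and so $S^\lambda(\Gr i)=\Gr S^\lambda(i)\ne0$. This map factors through $S^\lambda$ of the image of $\Gr i$. Therefore $\Gr i$ is injective, and $i^{-1}(\mathcal F^2\gl(V))=\mathcal F^2\g$. As $i(e)\in\mathcal F^2\gl(V)$, we get $e\in\mathcal F^2\g\cap\Ker\ad e$. Now apply \eqref{eq:ker}.
\end{proof}

\begin{corollary}\label{cor:adm}
Neat elements and balanced elements are admissible.
\end{corollary}
\begin{proof}
Suppose that $x$ is not admissible. By (M) and Proposition \ref{prop:inv}, there are $M$ and a non-zero homogeneous $v\in M^G\cap eM$. Then $v\in eM^\sigma=x^2M^\sigma$. Write $v=x^jw$ with $w\in M^\sigma$ and $j\ge2$ as large as possible.

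Choose a linear form $\ell$ on $M^\sigma$ which vanishes on $x^{j+1}M^\sigma$ and has $\ell(v)=1$. Then $\bigcap_{i=0}^j\Ker(\ell x^i)$ is an $x$-stable complement to $\langle w,xw,\dots,x^jw\rangle$. So $x$ has a block of size $j+1$ in $M$ and a block of size $j$ in the $G$-module $M/\fk v$. One of these sizes is even, and the other is odd and at least $3$. Hence $x$ is neither neat nor balanced.
\end{proof}

\subsection{The pair of an admissible element}\label{ssec:pair}
Let $x$ be admissible. By Lemma \ref{lem:commute} there is $\rho:\slt\to\g_\ev^\sigma$ with $\rho(E)=e$. Since $x$ commutes with $\sigma$ and $e$, we can write
$$x=d+x_1+x_2+\cdots,\qquad d\in(\g^\sigma)^e(0),\quad x_n\in(\g^\sigma)^e(n).$$
In particular $d$ commutes with $\rho$. In weights $0,1,2$ the equation $x^2=\sigma+e$ reads
\begin{equation}\label{eq:low}
d^2=\sigma,\qquad[d,x_1]=0,\qquad x_1^2+[d,x_2]=e.
\end{equation}
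We call $(d,\rho)$ a {\it pair of $x$}. By \eqref{eq:low} and Lemma \ref{lem:osp}, the induced map $\bar\rho:\slt\to\g_d$ extends to a homomorphism
$$\psi_x:\fs\to\g_d,\qquad X\mapsto x_1\bmod\kk_d .$$

All pairs of $x$ are conjugate. Indeed, by (K) any other choice of $\rho$ is $u\rho$, where $u=\exp(c)$ and $c$ has positive weights. The weight zero component of $u^{-1}x$ is still $d$, so the new pair is $(ud,u\rho)$.

For quasi-reductive $G$, the next lemma is essentially contained in \cite[Proposition 2 and Theorem 6]{ES2}. Let $V_k$ be the simple $\slt$-module of dimension $k+1$, and put $V_{-1}=0$.

\begin{lemma}\label{lem:blocks}
Let $m_k$ be the number of blocks of $x$ in $M$ of size $2k+1$. Ignoring parity, there is an isomorphism of $\slt$-modules
$$DS_d(M)\cong\bigoplus_{k\ge0}(V_k\oplus V_{k-1})^{\oplus m_k}.$$
Consequently:
\begin{enumerate}
\item if $x$ is neat on $M$, then $d$ acts on $M$ by zero;
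\item $x$ is balanced if and only if $\rho(\slt)\subset\kk_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $(M^\sigma)^e$ by its intersections with the spaces $e^nM^\sigma$. By \eqref{eq:ker} the $n$-th graded piece is $(M^\sigma)^e(n)$, and $x$ induces $d$ on it. The cohomology of this piece is $DS_d(M)^e(n)$.

The filtration and the induced operator depend only on $x|_{M^\sigma}$, so we may compute them block by block. A block of size $2k$ contributes two vectors in degree $k-1$, one mapped to the other. A block of size $2k+1$ contributes one vector in degree $k$ and, if $k>0$, one in degree $k-1$, with zero induced operator. This gives the formula.

If $x$ is neat on $M$, then $DS_d(M)$ and $M$ have the same dimension as vector spaces, which proves (1). The formula also shows that $x$ is balanced on $M$ if and only if $\bar\rho$ acts trivially on $DS_d(M)$. This holds for all $M$ if $\bar\rho=0$. If it holds for $M=\g$, then $\bar\rho(\slt)$ is central in $\g_d$, and hence zero.
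\end{proof}

\section{The super Jacobson--Morozov Lemma}

\subsection{Main statement}

\begin{proof}[Proof of Theorem \ref{thm:JM}]
The description of $\fs$-modules gives (b)$\Rightarrow$(a). It also gives (b)$\Rightarrow$(c), since $X$ is a multiple of $(\ad X)^3F$. Corollary \ref{cor:adm} gives (a)$\Rightarrow$(d).

(c)$\Rightarrow$(b). Let $x=(\ad x)^3w$ with $w$ even, and put $h=-[x^2,w]$. Then $[h,x]=x$, so $[h,x^2]=2x^2$. Apply (M) and then Lemma \ref{lem:osp}.

(d)$\Rightarrow$(b). Here $x^2=e$, and $d=0$ by Lemma \ref{lem:blocks}(1). So $x_1^2=e$, and $\rho$ extends to a homomorphism $\fs\to\g$ with $X\mapsto x_1$. It is enough to show that $x$ is conjugate to $x_1$.

Let $x_n$, $n\ge2$, be the lowest non-zero component of $x-x_1$. In weight $n+1$ the equation $x^2=e$ gives $[x_1,x_n]=0$. By \eqref{eq:osp}, $x_n=[x_1,c]$ for some $c\in\g_\ev^e(n-1)$. The element $\exp(c)x$ has square $e$ and agrees with $x_1$ in weights at most $n$. After finitely many such steps we reach $x_1$.

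For uniqueness, let $\varphi(X)=\tilde\varphi(X)=x$. By (K), $\tilde\varphi$ agrees with $u\varphi$ on $\slt$, where $u=\exp(c)$ and $c$ has positive weights for $\varphi(H)$. Both $x$ and $u^{-1}x$ then have weight $1$ for $\varphi(H)$, while their difference involves only higher weights. So $ux=x$, and $\tilde\varphi=u\varphi$.
\end{proof}

\begin{example}
Let $G=\G^{(1|1)}$ be the unipotent supergroup with $\g=\langle x,x^2\rangle$. A single block of size $3$ is a faithful representation on which $x$ is neat, but $\g$ contains no copy of $\fs$. So the second condition in (d), which is automatic for quasi-reductive $G$, cannot be omitted.
\end{example}

\subsection{A corollary}

\begin{corollary}
For any $G$, two neat elements are $G_\ev$-conjugate if and only if their squares are. There are finitely many neat orbits.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thm:JM}, (K) and Lemma \ref{lem:open}. By (L), the square of a neat element is conjugate to a nilpotent element of a fixed Levi factor of $\g_\ev$, and these form finitely many orbits.
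\end{proof}

\section{General setting: arbitrary odd elements}

\subsection{Splittings of a pair}
Let $d$ be homological and let $\rho:\slt\to\g^d_\ev$ be a homomorphism. Choose a Levi factor $\fl$ of $\g^d_\ev$ containing $\rho(\slt)$. Write $\fl=\fl'\times\fl''$ with $\fl''=\fl\cap\kk_d$, and accordingly $\rho=\rho'+\rho''$. We call $(d,\rho',\rho'')$ a {\it splitting} of $(d,\rho)$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item Any two splittings of $(d,\rho)$ are $G_\ev$-conjugate.
\item Every homomorphism $\psi:\fs\to\g_d$ extending $\bar\rho$ lifts to a homomorphism $\varphi:\fs\to\g^d$ which extends $\rho'$ and commutes with $\rho''$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\fl_1,\fl_2$ be two choices of $\fl$, and let $u=\exp(c)$ take $\fl_1$ to $\fl_2$ as in (L). Then $u$ fixes $d$ and preserves $\kk_d$. For $y\in\fl_1\cap\fl_2$, the difference $uy-y$ lies both in $\fl_2$ and in the radical of $\g^d_\ev$, so it is zero. Thus $u$ fixes $\rho$ and takes one splitting to the other.

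(2) Let $\fa$ be the centralizer of $\fl''$ in $\g^d$. It contains $\rho'(\slt)$. It surjects onto $\g_d$, since $\fl''$ acts semisimply on $\g^d$ and trivially on $\g_d$. Let $\fr$ be the kernel. Then $\fr_\ev$ is the centralizer in $(\kk_d)_\ev$ of its Levi factor $\fl''$, so it lies in the radical of $(\kk_d)_\ev$. A Lie superalgebra with solvable even part is solvable \cite[Proposition 1.3.3]{Kac}. As $\rho'$ lifts $\bar\rho$, Lemma \ref{lem:solv} applies.
\end{proof}

\subsection{Existence of decompositions}

\begin{proposition}\label{prop:exist}
Let $x$ be admissible, and let $(d,\rho',\rho'')$ be a splitting of a pair of $x$. Then some conjugate of $x$ has a decomposition which extends $\rho'$.
\end{proposition}
\begin{proof}
Lift $\psi_x$ to $\varphi$ by Lemma \ref{lem:split}(2), and put $y=\varphi(X)$. Then $y\in(\g^d)^e(1)$; all weights in this proof are taken for $\rho$. Write $\g^\sigma=\fc\oplus\fc'$, where $\fc$ is the space of $\varphi(\fs)$-invariants and $\fc'$ is the sum of the other isotypic components. Both summands are stable under $\varphi(\fs)$ and under $\fc$. In particular they are stable under $d$, $\rho''$ and $\rho$.

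We will conjugate $x$ by elements $\exp(c)$ with $c\in\bigoplus_{n>0}(\g^\sigma_\ev)^e(n)$, keeping $\varphi$ fixed, until $b=x-y$ lies in $\fc$. Such conjugations change neither $x^2$ nor $d$. So at every stage $b=d+b_1+b_2+\cdots$ with $b_n\in(\g^\sigma)^e(n)$, and
\begin{equation}\label{eq:MC}
[y,b]+b^2=\sigma+\rho''(E)\in\fc .
\end{equation}
Since $\varphi$ lifts $\psi_x$, we have $b_1\in\kk_d$. Hence $b_1=[d,c]$ with $c\in(\g_\ev^\sigma)^e(1)$, and conjugating by $\exp(c)$ makes $b_1=0$.

Now let $n\ge2$, and suppose that $b_1=0$ and $b_j\in\fc$ for $j<n$. Let $b_j'$ be the $\fc'$-component of $b_j$. The $\fc'$-components of \eqref{eq:MC} in weights $n$ and $n+1$ are
$$[d,b_n']=0,\qquad[y,b_n']+[d,b_{n+1}']=0.$$
So $b_n'$ defines a vector of weight $n$ in the $\fs$-module $\g_d$, and this vector is killed by $X$. By \eqref{eq:osp} and the exactness of the functors $W\mapsto W^e(j)$,
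$$b_n'=[y,c_{n-1}]+[d,c_n]\quad\text{for some }c_{n-1}\in(\g_\ev^d)^e(n-1),\ c_n\in(\g^\sigma_\ev)^e(n).$$
Put $c=c_{n-1}+c_n$. Then $[c,x]$ equals $-b_n'$ plus terms of weight greater than $n$, and the same is true of $\exp(c)x-x$. Conjugating by $\exp(c)$ therefore puts $b_n$ in $\fc$ and leaves the lower terms unchanged.

After finitely many steps $b\in\fc$, and then $b^2=\sigma+\rho''(E)$. On $\fc$ the weights for $\rho$ and $\rho''$ agree, so $(d,\rho'')$ is a pair of $b$. By Lemma \ref{lem:blocks}(2), $b$ is balanced.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\varphi$ be a decomposition of $x\in\g_\od$, and put $b=x-\varphi(X)$. Then $b$ has a pair $(d,\tau)$ commuting with $\varphi(\fs)$, and $\tau(\slt)\subset\kk_d$. The element $x$ is admissible, and $(d,\varphi|_{\slt}+\tau)$ is a pair of $x$.
\end{lemma}
\begin{proof}
The Jordan components of $b^2$ commute with $\varphi(\fs)$, and $x^2=b^2+\varphi(E)$. So these components are $\sigma$ and $e-\varphi(E)$. By Corollary \ref{cor:adm} and Lemma \ref{lem:commute}, $e-\varphi(E)=\tau(E)$ for some $\tau$ commuting with $\sigma$ and $\varphi(\fs)$. Let $(d,\tau)$ be the resulting pair of $b$. Then $d$ commutes with $\varphi(\fs)$, and $\tau(\slt)\subset\kk_d$ by Lemma \ref{lem:blocks}(2).

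The homomorphism $\rho=\varphi|_{\slt}+\tau$ commutes with $\sigma$ and sends $E$ to $e$. For $\rho$, the element $\varphi(X)$ has weight $1$, and $b$ has the same weight components as for $\tau$. So $(d,\rho)$ is a pair of $x$.
\end{proof}

\subsection{Minimal decompositions}

\begin{lemma}\label{lem:min}
In the notation of Lemma \ref{lem:converse}, $\varphi$ is minimal if and only if $(d,\varphi|_{\slt},\tau)$ is a splitting of the pair $(d,\varphi|_{\slt}+\tau)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:split}(1), the number $N=\tr_V\rho'(H)^2$ is the same for all splittings of all pairs of $x$. By Proposition \ref{prop:exist}, some decomposition of $x$ attains the value $N$.

Choose the Levi factor $\fl$ to contain the semisimple algebra $\varphi(\slt)+\tau(\slt)$. Since $\tau$ takes values in $\fl''$, we have $\varphi|_{\slt}=\rho'+\eta$ for a homomorphism $\eta:\slt\to\fl''$. Commuting semisimple subalgebras are orthogonal for the trace form, so
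$$\tr_V\varphi(H)^2=N+\tr_V\eta(H)^2.$$
The last term is a sum of squares of integers, and vanishes only if $\eta=0$. Hence $N$ is the minimum. If $\varphi$ is minimal, then $\varphi|_{\slt}=\rho'$ and $\tau=\rho''$. The converse follows from the definition of $N$.
\end{proof}

\begin{lemma}\label{lem:b}
Let $d$ be homological with $d^2=\sigma$. Let $\varphi:\fs\to\g^d$ and $\tau:\slt\to(\kk_d)_\ev$ be commuting homomorphisms. Then there is an odd element $b$ which commutes with $\varphi(\fs)$ and has $(d,\tau)$ as a pair. It is unique up to conjugation by the centralizer of $\varphi(\fs)$ in $G_\ev$.
\end{lemma}
\begin{proof}
Let $\fc$ be the centralizer of $\varphi(\fs)$ in $\g^\sigma$. Put $t=\tau(E)$ and take weights for $\tau$. The cohomology of $\ad d$ on $\fc$ is a direct summand of $\g_d$, so $\tau$ acts trivially on it. Hence $\ad d$ is exact on $\fc^t(n)$ for each $n>0$. We need to solve
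$$b^2=\sigma+t,\qquad b\in d+\bigoplus_{n>0}\fc_\od^t(n).$$

Take any $b$ in this affine space, and let $w_n$, $n>0$, be the lowest component of $w=b^2-\sigma-t$. From $[b,w]=0$ we get $[d,w_n]=0$. So $w_n=[d,c]$ with $c\in\fc_\od^t(n)$. Replacing $b$ by $b-c$ raises the lowest weight of $w$, and repeating this gives a solution.

If two solutions $b,\tilde b$ first differ in weight $n$, then comparing their squares gives $[d,b_n-\tilde b_n]=0$. So $b_n-\tilde b_n=[d,c]$ with $c\in\fc^t_\ev(n)$. Then $\exp(c)b$ is a solution which agrees with $\tilde b$ in weights at most $n$. Uniqueness follows by induction.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $x,\tilde x$ be admissible elements with conjugate pairs, and let $\varphi,\tilde\varphi$ be minimal decompositions of them. Then some element of $G_\ev$ takes $(x,\varphi)$ to $(\tilde x,\tilde\varphi)$.
\end{proposition}
\begin{proof}
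Choose $(d,\tau)$ and $(\tilde d,\tilde\tau)$ as in Lemma \ref{lem:converse}. By Lemmas \ref{lem:min} and \ref{lem:split}(1), we may assume that $d=\tilde d$, $\tau=\tilde\tau$ and $\varphi|_{\slt}=\tilde\varphi|_{\slt}$. By Lemma \ref{lem:open}, applied to the centralizer of $d$ and $\tau(\slt)$, we may also assume that $\varphi=\tilde\varphi$. Now apply Lemma \ref{lem:b} to $x-\varphi(X)$ and $\tilde x-\varphi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The first assertion follows from Proposition \ref{prop:exist} and Lemma \ref{lem:converse}. Independence of $V$ follows from Lemma \ref{lem:min}. Conjugacy is the case $\tilde x=x$ of Proposition \ref{prop:unique}.
\end{proof}

\begin{example}
Minimality is needed for uniqueness. Let $V$ be the tensor product of the $3$-dimensional simple $\fs$-module and $\fk^{1|1}$, and let $\delta\neq0$ be an odd operator on $\fk^{1|1}$ with $\delta^2=0$. Take $G=GL(V)$ and $x=X\otimes1+1\otimes\delta$. The action of $\fs$ on the first factor is a decomposition of $x$. But $d=1\otimes\delta$ has $\g_d=0$, so $x$ is balanced and its minimal decomposition is $\varphi=0$.
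\end{example}

\begin{remark}
In Theorem \ref{thm:dec} it matters that the balanced summand commutes with all of $\varphi(\fs)$. Let $V$ have basis $a_i,c_i$ ($0\le i\le2$), with $a_i$ of parity $i+1$ and $c_i$ of parity $i$, and put $a_i=c_i=0$ for $i>2$. Define
$$ya_i=a_{i+1},\quad yc_i=-c_{i+1},\quad ba_i=c_i,\quad bc_i=-a_{i+2}.$$
Then $[y,b]=0$ and $(y+b)^2=0$. The blocks of $y$ have sizes $3,3$ and those of $b$ have sizes $4,2$, so $y$ is neat and $b$ is balanced for $GL(V)$. For $G=GL(V)\ltimes V$, the element $b+a_2=\exp(c_0)b$ is balanced and commutes with $y$. However, $(y+b+a_2)^2=c_2$ lies in the abelian ideal $V$, so the sum is not admissible.
\end{remark}

\subsection{Orbits}

\begin{proof}[Proof of Theorem \ref{thm:orb}]
The map is well defined by Section \ref{ssec:pair}, and injective by Proposition \ref{prop:unique}. Let $(d,\rho)$ be as in the theorem. Choose a splitting and a lift $\varphi$ as in Lemma \ref{lem:split}(2). Lemma \ref{lem:b} with $\tau=\rho''$ gives an element $b$, and $x=\varphi(X)+b$ satisfies $x^2=d^2+\rho(E)$. Its component of weight zero is $d$, so $(d,\rho)$ is a pair of $x$.
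\end{proof}

\section{Support of a module}\label{sec:supp}

\subsection{Cohomology and self-commuting elements}
Let $\fa$ be a Lie superalgebra, $M$ an $\fa$-module, and $S=S(\fa_\od^*)$ the ring of polynomial functions of $y\in\fa_\od$. The cohomology $H(\fa,M)$ is computed by the complex
$$C(\fa,M)=\bigoplus_{p,q}S^p\otimes\Lambda^q(\fa_\ev^*)\otimes M,\qquad\partial=\partial_{2,-1}+\partial_{1,0}+\partial_{0,1},$$
where the subscripts give the change in $(p,q)$. Up to signs, $\partial_{2,-1}$ is contraction with $y^2$, $\partial_{1,0}$ is the action of $y$ on $M$, and $\partial_{0,1}$ is the Chevalley--Eilenberg differential of $\fa_\ev$ with coefficients in $S^p\otimes M$.

The link between this complex and the cone $y^2=0$ goes back to \cite{Gru,DS}. We need a bound which is uniform in $M$.

\begin{lemma}\label{lem:bound}
There is an integer $n_0$, depending only on $\fa$, with the following property. If $DS_y(M)=0$ for all non-zero $y\in\fa_\od$ with $y^2=0$, then $H^n(\fa,M)=0$ for $n>n_0$.
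\end{lemma}
\begin{proof}
Filter the complex by $p+2q$. The first page of the spectral sequence is $\bigoplus_qK_q\otimes M$, with differential induced by $\partial_{1,0}$. Here $K_q$ is the $q$-th Koszul homology of $S$ with respect to the coordinates of $y^2$. It is a finitely generated graded module over $S/I$, where $I$ is the ideal generated by these coordinates. Let $\mathcal K_q$ be the associated sheaf on $Z=\operatorname{Proj}(S/I)$.

The action of $y$ defines a complex of vector bundles
$$\cdots\to\mathcal O_Z(p)\otimes M\to\mathcal O_Z(p+1)\otimes M\to\cdots.$$
By hypothesis its fiber at every closed point is exact, so it is locally split exact. Hence the complex $\mathcal K_q(\bullet)\otimes M$ is exact. Let $\mathcal Z^p$ be its sheaves of cocycles.

By Serre's theorems there is $p_0$, independent of $M$, such that for $p\ge p_0$ and all $q$ the sheaf $\mathcal K_q(p)$ has no higher cohomology and has $(K_q)_p$ as its space of sections. Put $r=\dim\fa_\od+1$. For $p\ge p_0+r$, the cohomology of $K_q\otimes M$ in degree $p$ is
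$$H^1(Z,\mathcal Z^{p-1})\cong H^2(Z,\mathcal Z^{p-2})\cong\cdots\cong H^r(Z,\mathcal Z^{p-r})=0.$$
So we can take $n_0=p_0+r+\dim\fa_\ev$.
\end{proof}

\subsection{Relative cohomology}
Assume now that $\fa_\ev$ is reductive and acts semisimply on $\fa$ and $M$. The relative cohomology $\mathcal H=H(\fa,\fa_\ev;M)$ is the cohomology of the subcomplex $C=(S\otimes M)^{\fa_\ev}$. Its differential is linear over the finitely generated graded algebra $R=S^{\fa_\ev}$, and $C$ is a finitely generated $R$-module. The algebra $B=S(\fa_\ev^*)^{\fa_\ev}$ maps to $R$ by $f\mapsto f(y^2)$. Let $B_+$ be its augmentation ideal.

\begin{lemma}\label{lem:koszul}
Suppose that $H^n(\fa,M)=0$ for $n>n_0$.
\begin{enumerate}
\item The space $\mathcal H/B_+\mathcal H$ is finite-dimensional.
\item If $\mathcal H$ is finite-dimensional, then $\mathcal H^n=0$ for $n>n_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
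We use the transgression theorem of Cartan, Chevalley and Koszul \cite[Chapter VI]{GHV}. The algebra $H(\fa_\ev)=\Lambda(\fa_\ev^*)^{\fa_\ev}$ is an exterior algebra on elements $\omega_1,\dots,\omega_r$ of odd degree. They lift to homogeneous elements $\tilde\omega_i$ of the Weil algebra $S(\fa_\ev^*)\otimes\Lambda(\fa_\ev^*)$, whose differentials $f_i$ lie in $B_+$ and generate $B$.

The inclusion $\fa_\ev^*\subset C^1(\fa,\fk)$ extends to a map of differential graded algebras from the Weil algebra to $C(\fa,\fk)$. After adjusting signs, it sends $f_i$ to $f_i(y^2)$. Let $C_i=\Lambda(\omega_1,\dots,\omega_i)\otimes C$, with $\partial\omega_j=f_j(y^2)$. Then $\omega_j\mapsto\tilde\omega_j$ defines a chain map $C_r\to C(\fa,M)$. Filter both sides by $p$. On the first pages we get the map
$$H(\fa_\ev)\otimes(S^p\otimes M)^{\fa_\ev}\to H(\fa_\ev,S^p\otimes M),$$
which is an isomorphism since $S^p\otimes M$ is a semisimple $\fa_\ev$-module. So $H(C_r)\cong H(\fa,M)$, and this space is finite-dimensional.

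Each $C_i$ is the cone of multiplication by $f_i$ on $C_{i-1}$. This gives exact sequences of finitely generated $R$-modules
$$0\to H(C_{i-1})/f_iH(C_{i-1})\to H(C_i)\to\omega_i\cdot\Ker\big(f_i|_{H(C_{i-1})}\big)\to0.$$
By Nakayama's lemma, $\Supp_RH(C_i)$ contains $\Supp_RH(C_{i-1})\cap\{f_i=0\}$. Hence the support of $\mathcal H/B_+\mathcal H$ lies in that of $H(C_r)$, which proves (1).

If $\mathcal H$ is finite-dimensional, so are all $H(C_i)$. The top degree part of $H(C_{i-1})$ is killed by $f_i$, so the top degree of $H(C_i)$ is at least as large. This proves (2).
\end{proof}

\begin{proposition}\label{prop:finite}
Let $G$ be connected and quasi-reductive. If $DS_d(M)=0$ for all non-zero homological $d$, then $\mathcal H=H(\g,\g_\ev;M)$ is finite-dimensional.
\end{proposition}
\begin{proof}
We use the notation $C,R,B$ for $\g$. A maximal ideal $\fm\neq B_+$ of $B$ consists of the invariants vanishing at some semisimple element $\sigma\ne0$ of $\g_\ev$. We will show that $\mathcal H=\fm\mathcal H$ for every such $\fm$. Then $\mathcal H$ and $\mathcal H/B_+\mathcal H$ have the same support over $R$, and Lemmas \ref{lem:bound} and \ref{lem:koszul}(1) finish the proof.

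Let $L$ be the centralizer of $\sigma$ in $G_\ev$. It is connected and reductive, with Lie algebra $\fl=\g_\ev^\sigma$. Let $\fm'\subset\fk[\fl]^L$ be the ideal of $\sigma$. Put
$$\fa=\g^\sigma/\fk\sigma,\qquad C'=(\fk[\g_\od^\sigma]\otimes M)^L=(\fk[\fa_\od]\otimes M^\sigma)^{\fa_\ev}.$$
The cohomology of $C'$ is $\mathcal H'=H(\fa,\fa_\ev;M^\sigma)$.

{\it Step 1: $\mathcal H'=\fm'\mathcal H'$.} A non-zero $y\in\fa_\od$ with square zero in $\fa$ is an element of $\g_\od^\sigma$ with $y^2\in\fk\sigma$. So it is homological in $\g$. The space $DS_y(M^\sigma)$ is a direct summand of $DS_y(M)$, and hence zero. Let $J$ be the augmentation ideal of $S(\fa_\ev^*)^{\fa_\ev}$; we have $J\subset\fm'$. By Lemmas \ref{lem:bound} and \ref{lem:koszul}(1), the graded space $\mathcal H'/J\mathcal H'$ is finite-dimensional.

Since $\sigma$ is central in $\fl$, there is an $L$-invariant linear form $\ell$ on $\fl$ with $\ell(\sigma)=1$. It acts on $\mathcal H'/J\mathcal H'$ with degree $2$, hence nilpotently. So $1-\ell\in\fm'$ acts invertibly on this quotient, and the claim follows.

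{\it Step 2: restriction to $\g_\od^\sigma$ gives isomorphisms of complexes $C/\fm^nC\cong C'/(\fm')^nC'$.} Let $Y\subset\g_\ev$ and $Y'\subset\fl$ be the subschemes defined by $\fm^n$ and $(\fm')^n$. By Luna's slice theorem \cite{Luna} for the adjoint action at $\sigma$, the map $\fl/\!/L\to\g_\ev/\!/G_\ev$ is \'etale near the image of $\sigma$, and over a neighbourhood of this point the map $G_\ev\times^L\fl\to\g_\ev$ is obtained from it by base change. Hence $Y\cong G_\ev\times^LY'$. For the equivariant map $\pi:\g_\od\to\g_\ev$, $\pi(y)=y^2$, we get an isomorphism of schemes
\begin{equation}\label{eq:slice}
\pi^{-1}(Y)\cong G_\ev\times^L\pi^{-1}(Y').
\end{equation}

Let $y$ be a point of $\pi^{-1}(Y')$ with values in any commutative $\fk$-algebra, and let $y''$ be its second component in $\g_\od=\g_\od^\sigma\oplus[\sigma,\g_\od]$. As $\fl$ preserves both summands, the identity $[y^2,y]=0$ gives $[y^2,y'']=0$. The determinant of the action on $[\sigma,\g_\od]$ is an invariant function on $\fl$ which does not vanish at $\sigma$, so it is invertible on $Y'$. Hence $y''=0$.

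Thus $\pi^{-1}(Y')$ is the subscheme of $\g_\od^\sigma$ defined by $(\fm')^n$. By \eqref{eq:slice}, restriction identifies $G_\ev$-equivariant maps $\pi^{-1}(Y)\to M$ with $L$-equivariant maps $\pi^{-1}(Y')\to M$. Since both groups are reductive, these spaces are $C/\fm^nC$ and $C'/(\fm')^nC'$. Restriction commutes with the differentials, both of which are given by the action of $y$.

{\it Step 3.} Completion is exact on finitely generated modules over a Noetherian ring. So by Step 2, the $\fm$-adic completion of $\mathcal H$ is isomorphic to the $\fm'$-adic completion of $\mathcal H'$. The latter is zero by Step 1. Therefore $\mathcal H=\fm\mathcal H$.
\end{proof}

\subsection{Projective modules}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The implication (a)$\Rightarrow$(b) is proved in \cite[Section 6.5]{ES1}. A neat homological element has square zero and only blocks of odd size, so it is zero. This gives (b)$\Rightarrow$(c).

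Assume (c). By averaging over the group of components, we may assume that $G$ is connected. For $N\in\Rep(G)$, the space $\Ext_G^n(M,N)$ is then the even part of $H^n(\g,\g_\ev;M^*\otimes N)$, see \cite[Section 2]{BKN}. The functors $DS_d$ are monoidal, so $M^*\otimes N$ also satisfies (c). Let $n_0$ be the integer given by Lemma \ref{lem:bound} for $\g$. Proposition \ref{prop:finite} and Lemma \ref{lem:koszul}(2) give
$$\Ext^n_G(M,N)=0\qquad\text{for all }N\text{ and all }n>n_0.$$
The category $\Rep(G)$ has enough projectives \cite[Section 2.3]{ES1}, and projectives are injective \cite[Proposition 6.1.3]{EGNO}. So if $N'$ is an $n_0$-th syzygy of $N$, then
$$\Ext^1_G(M,N)\cong\Ext_G^{n_0+1}(M,N')=0.$$
Hence $M$ is projective.
\end{proof}

\begin{remark}
Here quasi-reductivity cannot be dropped. For $G=\G^{(1|1)}$, a single block of size $2$ has support $\{0\}=\g_{neat}$ and is not projective.
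\end{remark}

\begin{thebibliography}{CEOP}
\bibitem[BKN]{BKN} B. Boe, J. Kujawa, D. Nakano, {\it Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[Bou]{Bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapters I and VIII.
\bibitem[CEOP]{CEOP} K. Coulembier, P. Etingof, V. Ostrik, B. Pauwels, {\it Monoidal abelian envelopes with a quotient property}, J. Reine Angew. Math. 794 (2023).
\bibitem[D1]{Del80} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[D2]{Del02} P. Deligne, {\it Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem[DS]{DS} M. Duflo, V. Serganova, {\it On associated variety for Lie superalgebras}, arXiv:math/0507198.
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, {\it Tensor categories}, Amer. Math. Soc., 2015.
\bibitem[ES1]{ES1} I. Entova-Aizenbud, V. Serganova, {\it Jacobson--Morozov Lemma for algebraic supergroups}, Adv. Math. 398 (2022); arXiv:2007.08731.
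\bibitem[ES2]{ES2} I. Entova-Aizenbud, V. Serganova, {\it Balanced and neat elements in quasi-reductive Lie superalgebras}, arXiv:2608.23736.
\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, {\it The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.
\bibitem[GHV]{GHV} W. Greub, S. Halperin, R. Vanstone, {\it Connections, curvature, and cohomology}, Vol. III, Academic Press, 1976.
\bibitem[Gru]{Gru} C. Gruson, {\it Finitude de l'homologie de certains modules de dimension finie sur une super alg\`ebre de Lie}, Ann. Inst. Fourier 47 (1997).
\bibitem[Kac]{Kac} V. Kac, {\it Lie superalgebras}, Adv. Math. 26 (1977).
\bibitem[Lu]{Luna} D. Luna, {\it Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem[Mas]{Mas} A. Masuoka, {\it Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups 17 (2012).
\bibitem[SSV]{SSV} V. Serganova, A. Sherman, D. Vaintrob, {\it Sylow theorems for supergroups}, arXiv:2404.11077.
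\bibitem[SV]{SV} V. Serganova, D. Vaintrob, {\it Localization for CS manifolds and volume of homogeneous superspaces}, arXiv:2212.07503.
\end{thebibliography}

\end{document}
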